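\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
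\DeclareMathOperator{\e}{e}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Quadric bundle threefolds via small zeros]{Rational points on quadric bundle threefolds\\ via small zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bonolis, Browning and Huang that a family of Fano threefolds of bidegree $(1,2)$ satisfies the thin set version of the Manin--Peyre conjecture. The proof also yields an explicit error term.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a short proof of the Manin--Peyre conjecture for the threefolds treated by Bonolis, Browning and Huang \cite{BBH}. Let $L_i(\x)=\bl_i\cdot\x$, for $1\le i\le 4$, where $\bl_1,\dots,\bl_4\in\ZZ^2$ are pairwise linearly independent. The equation
\begin{equation}\label{eq:V}
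Q_\x(\y):=L_1(\x)y_1^2+L_2(\x)y_2^2+L_3(\x)y_3^2+L_4(\x)y_4^2=0
\end{equation}
defines a smooth Fano threefold $V\subset\PP^1\times\PP^3$ of Picard rank $2$. We have $Q_\x(\y)=\x\cdot\bQ(\y)$, where
\[
\bQ(\y)=(Q_1(\y),Q_2(\y))=y_1^2\bl_1+\dots+y_4^2\bl_4 .
\]
Thus $V$ is both a quadric bundle over $\PP^1$ and the blow-up of $\PP^3$ along the genus one curve $Z$ given by $Q_1=Q_2=0$.

Rational points $x\in\PP^1(\QQ)$ and $y\in\PP^3(\QQ)$ will always be represented by primitive integer vectors $\x$ and $\y$. With $|\cdot|$ denoting the sup-norm, $|\x||\y|^2$ is an anticanonical height. Put $\Delta(\x)=L_1(\x)\cdots L_4(\x)$, and let $\Omega\subset V(\QQ)$ be the thin set on which $\Delta(\x)$ is a square (possibly $0$). The conjectures of Manin \cite{FMT} and Peyre \cite{Peyre}, which Elsenhans \cite{Els} tested numerically in this setting, concern
\[
N(B)=\#\{(x,y)\in V(\QQ)\setminus\Omega:\ |\x||\y|^2\le B\}.
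\]

\begin{theorem}\label{t:main}
Assume that $Z(\RR)=\emptyset$. Then, for $B\ge 3$ and any $\ve>0$,
\[
N(B)=c_VB\log B+O_\ve\big(B(\log B)^{3/4+\ve}\big),
\]
where $c_V$ is Peyre's constant.
\end{theorem}

The main theorem of \cite{BBH} is that $N(B)\sim c_VB\log B$, under the further assumption that each $L_i$ has coprime coefficients.

The proof in \cite{BBH} follows a plan used by Browning and Heath-Brown \cite{duke} for a fivefold. Points with $|\x|\le B^{1/4}$ are counted fibre by fibre, and points with larger $|\x|$ are counted on lattices attached to the reductions of $Z$. We keep this division and these lattices. We also take from \cite{BBH} the treatment of $\Omega$, and the observation that a short vector in one of the lattices gives a point on a fibre of small height. Much of the work in \cite{BBH} goes into uniformity in the fibre and into the transition between the two ranges. It draws on two uniform versions of the circle method \cite{Br,duke}, on the Burgess bound, and on an upper bound for quadric surfaces \cite{DA} which has to be reworked when $\Delta(\x)$ has a large square factor. (See \cite{BV} for recent upper bounds of this kind.)

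We replace this work by two arguments. The first is an asymptotic formula for each fibre, proved by counting lattice points, whose error term is a sum over the zeros of $Q_\x$ of height $O(|\x|^{3/2})$. It needs no assumption on the square factors of $\Delta(\x)$, on the least coefficient of $Q_\x$, or on the height up to which we count. The second exploits the fact that these small zeros lie in the range governed by the lattices attached to $Z$. The error terms in the two ranges therefore bound each other, and the resulting inequality can be solved. No transitional range is left over.

The exponent $3/2$ is the one in Cassels' bound \cite{Cassels} for the least zero of a quaternary form. Our formula for the fibres is an analogue of Heath-Brown's work on conics \cite{HBconic}, where the error term depends on the least zero; that work was applied to quintic del Pezzo surfaces by Heath-Brown and Loughran \cite{HBL}. We use the classical identification, through Hermitian matrices, of a non-split quadric surface with a projective line over a quadratic field. The count is then modelled on Schanuel's theorem \cite{Sch}, which Schmidt \cite{Schmidt} made uniform for quadratic fields and the standard height. Units are handled by an unfolding of Rankin--Selberg type.

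No result of \cite{BBH,Br,DA,duke} is used. Apart from textbook material, we need Davenport's lattice point principle and Heath-Brown's asymptotic formula \cite{HB96} for a \emph{fixed} quaternary form. The latter serves only to identify a constant.

\section{Roadmap of the proof}

Put $R_{ij}=\det(\bl_i,\bl_j)$ and $\cD=2\prod_{i<j}|R_{ij}|$. For primitive $\x$ and $i\ne j$ we have
\begin{equation}\label{eq:L}
\gcd(L_i(\x),L_j(\x))\mid R_{ij},\qquad \max(|L_i(\x)|,|L_j(\x)|)\asymp|\x|,
\end{equation}
and the second relation holds for all real $\x$. Since $Z(\RR)=\emptyset$, we have $|\bQ(\y)|\asymp|\y|^2$ on $\RR^4$. Each $y\in\PP^3(\QQ)$ therefore lifts to a unique point $(x,y)\in V(\QQ)$, and
\begin{equation}\label{eq:xd}
|\x|=\frac{|\bQ(\y)|}{d(\y)}\asymp\frac{|\y|^2}{d(\y)},\quad\text{where } d(\y)=\gcd(Q_1(\y),Q_2(\y)).
\end{equation}
Our main terms involve $\tau=\tau_\infty\prod_p\tau_p$, where
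\[
\tau_\infty=\int_{|\y|\le1}\frac{\dd\y}{|\bQ(\y)|},\qquad
\tau_p=\Big(1-\frac1p\Big)\int_{\ZZ_p^4\setminus p\ZZ_p^4}\frac{\dd\y}{|\bQ(\y)|_p}.
\]
These integrals and their product converge, by \eqref{eq:nu} below.

Let $\cS$ be the set of $x\in\PP^1(\QQ)$ for which $\Delta(\x)$ is not a square. Let $V_x\subset\PP^3$ be the fibre over $x$, and let $N_x(Y)$ count the $y\in V_x(\QQ)$ with $|\y|\le Y$. The next two results are proved in Sections \ref{s:quadric} and \ref{s:average}.

\begin{theorem}\label{t:fibre}
There is a constant $C$, depending only on $L_1,\dots,L_4$, with the following property. For each $x\in\cS$ there exists $c_x\ge0$ such that
\[
N_x(Y)-c_xY^2\ll\prod_{p\mid\Delta(\x)}(1+p^{\delta-1})^C
\sum_{\substack{y\in V_x(\QQ)\\ |\y|\le C|\x|^{3/2}}}\Big(\frac{Y}{|\y|}\Big)^{2-\delta},
\]
uniformly for $x\in\cS$, $Y>0$ and $0\le\delta\le\frac12$.
\end{theorem}

\begin{proposition}\label{p:mean}
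There exists $\eta>0$ such that, for $X\ge1$,
\[
\sum_{x\in\cS,\ |\x|\le X}c_x=\tfrac12\tau X+O(X^{1-\eta}).
\]
\end{proposition}

For $d\in\NN$, let $Z_d$ be the set of $\uu\in(\ZZ/d\ZZ)^4$ with $\gcd(\uu,d)=1$ and $\bQ(\uu)\equiv\mathbf0\bmod d$, taken modulo $(\ZZ/d\ZZ)^\times$. To the class $u\in Z_d$ of $\uu$ we attach
\[
\Lambda_u=\ZZ\uu+d\ZZ^4,\qquad \lambda(u)=\min_{\mathbf0\ne\y\in\Lambda_u}|\y|,\qquad \kappa(u)=\frac{d^{3/4}}{\lambda(u)}.
\]
As $\det\Lambda_u=d^3$, the number $\kappa(u)$ measures how lopsided $\Lambda_u$ is. The following bound, proved in Section \ref{s:upper}, controls the error terms in both ranges.

\begin{theorem}\label{t:moment}
Let $3<s<4$. Then, for $T\ge1$,
\[
\sum_{d\le T}\sum_{u\in Z_d}\kappa(u)^s\ll_s T^2(\log 2T)^{s/4}.
\]
\end{theorem}

Write $N(B)=N_1(B)+N_2(B)$, according to whether $|\x|\le B^{1/4}$ or $|\x|>B^{1/4}$. In Section \ref{s:asymp} we deduce the following.

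\begin{proposition}\label{p:N1}
We have $N_1(B)=\frac18\tau B\log B+O_\ve(B(\log B)^{3/4+\ve})$.
\end{proposition}

\begin{proposition}\label{p:N2}
We have $N_2(B)=\frac18\tau B\log B+O(B(\log B)^{3/4})$.
\end{proposition}

Section \ref{s:peyre} confirms that $c_V=\frac14\tau$, which gives Theorem \ref{t:main}.

\subsection*{Notation}
Implied constants may depend on $L_1,\dots,L_4$, $\ve$ and $s$, but never on $x$ or $\delta$. We write $n\sim N$ for $N\le n<2N$, and $\e(t)=\exp(2\pi it)$. We put $w(n)=\sum_{k\mid n}k^{-1/8}$. Then $w(mn)\le w(m)w(n)$, $w(n)\ll n^\ve$ and $\sum_{n\le N}w(n)^A\ll_AN$ for every $A>0$.

\section{Preliminary results}

\subsection{Lattice points}
A semi-algebraic set has \emph{bounded complexity} if it is a Boolean combination of $O(1)$ polynomial inequalities of degree $O(1)$.

\begin{lemma}\label{l:lattice}
Fix any Euclidean norm on $\RR^4$, and let $\Lambda$ be a lattice with first minimum $\lambda$. Let $\cR\subset\RR^4\setminus\{\mathbf0\}$ be a semi-algebraic set of bounded complexity whose points have norm $O(R)$. Let $n=O(1)$ be a positive integer and let $\Lambda'$ be a coset of $n\Lambda$ in $\Lambda$. Then
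\[
\#(\cR\cap\Lambda')=\frac{\vol\cR}{n^4\det\Lambda}+O\big((R/\lambda)^s\big),
\]
uniformly for $3\le s\le4$ and $R>0$. The main term is $O((R/\lambda)^4)$.
\end{lemma}

\begin{proof}
In the coordinates given by a reduced basis of $\Lambda$, the set $\cR$ lies in a cube of side $O(R/\lambda)$. This proves the last assertion. By Davenport's principle \cite{Dav} (see also \cite[Thm.~1.3]{BW}), the number of integer points in a bounded set of bounded complexity differs from its volume by $O(1+P)$, where $P$ is the largest volume of a projection to a proper coordinate subspace. The error is thus $O(1+(R/\lambda)^3)$, which suffices when $R\gg\lambda$. If $R/\lambda$ is small enough, then $\cR\cap\Lambda$ is empty and the main term is $O((R/\lambda)^s)$.
\end{proof}

\subsection{The curve $Z$ modulo $d$}

\begin{lemma}\label{l:local}
We have $\#Z_{p^r}=p^r(1+O(p^{-1/2}))$. Each fibre of the reduction map $Z_{dk}\to Z_d$ has $O(kw(k))$ elements. In particular $\#Z_k\ll kw(k)$.
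\end{lemma}

\begin{proof}
By the Chinese remainder theorem we may treat one prime at a time. If $p\nmid\cD$, then $Z$ reduces to a smooth genus one curve. Thus $\#Z_p=p+O(\sqrt p)$ by Hasse's bound, and $Z_{p^{r+1}}\to Z_{p^r}$ is $p$-to-one for $r\ge1$ by Hensel's lemma.

If $p\mid\cD$, it suffices to show that the fibres of $Z_{p^b}\to Z_{p^a}$ have size $O(p^{b-a})$. We may take $b$ large and, by symmetry, count the classes with $u_1=1$. Taking the determinant of $\bQ(\uu)$ with $\bl_j$ gives
\[
\sum_{i\ne j}R_{ij}u_i^2\equiv0\bmod{p^b}\qquad(j=2,3,4).
\]
Hence at least two of $u_2,u_3,u_4$ have valuation $O(1)$, say $u_3$ and $u_4$. There are $p^{b-a}$ choices for $u_2$, and then the congruences for $j=4$ and $j=3$ leave $O(1)$ choices for $u_3$ and $u_4$.
\end{proof}

Let $\nu_p(r)$ be the measure of the set of primitive $\y\in\ZZ_p^4$ with $|\bQ(\y)|_p=p^{-r}$. For $r\ge1$, the primitive $\y$ with $p^r\mid\bQ(\y)$ have measure $(1-1/p)p^{-3r}\#Z_{p^r}$. It follows that
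\begin{equation}\label{eq:nu}
p^{2r}\nu_p(r)=1+O(p^{-1/2})\quad(r\ge1),\qquad \nu_p(0)=1+O(p^{-2}).
\end{equation}

\begin{lemma}\label{l:Lambda}
Let $u\in Z_d$. A primitive vector lies in $\Lambda_u$ if and only if it represents $u$. For $k\in\NN$ we have $\Lambda_u\cap k\ZZ^4=k\Lambda_{u'}$, where $u'$ is the reduction of $u$ modulo $d/\gcd(d,k)$. Finally, $1\ll\kappa(u)\ll d^{1/4}$.
\end{lemma}

\begin{proof}
In a suitable basis of $\ZZ^4$ we have $\Lambda_u=\ZZ\times(d\ZZ)^3$, which gives the first two claims. Minkowski's theorem gives $\lambda(u)\ll d^{3/4}$. If $\mathbf0\ne\y\in\Lambda_u$, then $\bQ(\y)$ is a non-zero element of $d\ZZ^2$, and so $|\y|\gg d^{1/2}$.
\end{proof}

\subsection{The thin set}

\begin{lemma}\label{l:thin}
There are $O(Y^{2+\ve})$ points $(x,y)\in\Omega$ with $|\y|\le Y$.
\end{lemma}

\begin{proof}
We have $|\x|\ll Y^2$ by \eqref{eq:xd}. The curve $z^2=\Delta(\x)$ is elliptic, so the Mordell--Weil theorem and the N\'eron--Tate height leave $O(Y^\ve)$ choices for $x$. If $\Delta(\x)\ne0$, H\"older's inequality bounds the number of $\y$ by
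\[
\int_0^1\Big|\sum_{|n|\le Y}\e(tn^2)\Big|^4\dd t\ll Y^{2+\ve}.
\]
The four fibres with $\Delta(\x)=0$ are cones over fixed smooth conics, and each contributes $O(Y\cdot Y^{1+\ve})$.
\end{proof}

\section{Counting points on quadric surfaces}\label{s:quadric}

In this section we prove Theorem \ref{t:fibre}. Fix $x\in\cS$ and write $X=|\x|$, $\Delta=\Delta(\x)$ and $Q=Q_\x=\sum A_iy_i^2$. If $V_x(\QQ)$ is empty we take $c_x=0$, so assume that it is not. Let $A=\min|A_i|$. By \eqref{eq:L} the other three coefficients have order $X$, so that $|\Delta|\asymp AX^3$.

Let $K=\QQ(\sqrt\Delta)$, with conjugation $\xi\mapsto\bar\xi$. We identify $K_\RR=K\otimes\RR$ with $\RR^2$ through the basis $1,\iota$, where $\iota=\sqrt\Delta\otimes|\Delta|^{-1/2}$ has square $\pm1$. The form $Q$ is indefinite. After permuting the variables and changing the sign of $Q$ if necessary, we may therefore assume that
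\begin{equation}\label{eq:real}
Q=z_1^2-z_2^2-z_3^2+\iota^2z_4^2,\qquad z_i=\pm|A_i|^{1/2}y_i,
\end{equation}
and that either $A=|A_4|$, or else $\Delta<0$ and $A=|A_1|$. The signs of the $z_i$ will be chosen later.

\subsection{Parametrising the zeros}
For a primitive zero $\y$ of $Q$, let $g(\y)$ be the greatest common divisor of the numbers $2A_iy_i$. It divides $2\Delta$. Since $V_x$ satisfies weak approximation, some primitive zero $\y_0$ minimises the valuation of $g(\y)$ at all primes simultaneously. Put $g=g(\y_0)$ and
\[
\Gamma=\ZZ\y_0+g\ZZ^4,\qquad \Gamma'=\{\y\in\ZZ^4:\ g\mid 2A_iy_i\text{ for all }i\}.
\]
Then $\Gamma'$ contains $\Gamma$ and every integer zero of $Q$. The index of $\Gamma$ in $\ZZ^4$ is $g^3$. That of $\Gamma'$ is $g^4/\prod_i\gcd(g,2A_i)$, which is $\gg g^3$ by \eqref{eq:L}. Hence
\[
n_0:=[\Gamma':\Gamma]\ll1 .
\]

The form $g^{-2}Q$ is integer valued on $\Gamma$, and its derivative at $\y_0$ maps $\Gamma$ onto $\ZZ$. It therefore splits off a hyperbolic plane. Thus there are integral coordinates $a,b_1,b_2,c$ on $\Gamma$ with
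\[
g^{-2}Q=ac-(q_0b_1^2+q_1b_1b_2+q_2b_2^2),\qquad q_1^2-4q_0q_2=16\Delta/g^2 ,
\]
where $q_0,q_1,q_2\in\ZZ$. By \eqref{eq:real} the binary form is not negative definite, so we may take $q_0>0$. Let $\theta\in K$ be the root of $q_0\theta^2+q_1\theta+q_2=0$ with positive $\iota$-coordinate. The order $\cO=\ZZ[q_0\theta]$ is maximal at every $p\nmid2\Delta$, and its covolume in $K_\RR$ is $\det\cO=2|\Delta|^{1/2}/g$. By an \emph{ideal} we mean any lattice $I\subset K$ with $\cO I\subset I$, whether invertible or not. We put $n(I)=\det I/\det\cO$.

The linear map
\[
\Psi(\y)=\begin{pmatrix}a&q_0(b_1-\theta b_2)\\ q_0(b_1-\bar\theta b_2)&q_0c\end{pmatrix}
\]
identifies $\QQ^4$ with the Hermitian $2\times2$ matrices over $K$, and $\det\Psi=q_0g^{-2}Q$. For a column vector $v\in K_\RR^2$, define $\Phi(v)\in\RR^4$ by $\Psi(\Phi(v))=v\bar v^T$. Every Hermitian matrix of rank one over $K$ is a rational multiple of some $v\bar v^T$, with $v\in K^2$ unique up to $K^\times$. So $\Phi$ induces a bijection $\PP^1(K)\to V_x(\QQ)$.

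For non-zero $v=(\alpha,\beta)\in K^2$, let $h(v)$ be the sup-norm of a primitive integer vector proportional to $\Phi(v)$, and let
\[
I_v=\ZZ\alpha+\ZZ q_0\theta\alpha+\ZZ\beta+\ZZ\theta\beta .
\]
This is an ideal, and $I_{\xi v}=\xi I_v$ for $\xi\in K^\times$. For any ideal $I$ we put $M_I=\{v\in K^2:I_v\subset I\}$, which includes $v=0$.

\begin{lemma}\label{l:finite}
Let $I$ be an ideal.
\begin{itemize}
\item[(i)] $M_I$ is a sublattice of $I\times I$ of index at most $q_0$.
\item[(ii)] To each class in $M_I/n_0M_I$ one can attach a divisor $m$ of $n_0$, such that $h(v)=|\Phi(v)|/(m\,n(I))$ for all $v$ in the class with $I_v=I$.
\end{itemize}
\end{lemma}

\begin{proof}
A pair $(\alpha,\beta)\in I\times I$ lies in $M_I$ if and only if $q_0\theta\beta\in q_0I$. Multiplication by $q_0\theta$ on $I$ has determinant $q_0q_2$. By the Smith normal form, its kernel on $I/q_0I$ has at least $q_0$ elements. This gives (i).

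For $\xi,\xi'\in K$, put
\[
[\xi,\xi']=\frac{\det(\xi,\xi')}{\det\cO}=\frac{\bar\xi\xi'-\xi\bar\xi'}{q_0(\theta-\bar\theta)}.
\]
The coordinates of $\Phi(v)$ are then
\[
a=[\alpha,q_0\theta\alpha],\quad b_1=[\alpha,\theta\beta],\quad b_2=[\alpha,\beta],\quad c=[\beta,\theta\beta].
\]
The other two brackets of the generators of $I_v$ are $[q_0\theta\alpha,\beta]=-q_0b_1-q_1b_2$ and $[q_0\theta\alpha,\theta\beta]=q_2b_2$. Hence $a,b_1,b_2,c$ generate $n(I_v)\ZZ$, which means that $\Phi(v)/n(I_v)$ is a primitive vector of $\Gamma$. Its content in $\ZZ^4$ divides $n_0$, because $n_0$ times any integer zero lies in $\Gamma$. It also follows that $\Phi/n(I)$ is a quadratic map $M_I\to\ZZ^4$. So we may take $m=\gcd(n_0,\Phi(v)/n(I))$, which depends only on $v\bmod n_0M_I$.
\end{proof}

\subsection{The real place}
By \eqref{eq:real} we have $Q=\det\Psi'$, where
\[
\Psi'(\y)=\begin{pmatrix}z_1+z_2&z_3-\iota z_4\\ z_3+\iota z_4&z_1-z_2\end{pmatrix}.
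\]
So $\Psi(\y)\mapsto g^{-1}q_0^{1/2}\Psi'(\y)$ is an isometry of the determinant form on Hermitian matrices over $K_\RR$. We choose the signs of $z_1,z_2$ so that it lies in the identity component of the orthogonal group, which is $\mathrm O(1,3)$ or $\mathrm O(2,2)$. This component is the image of $\mathrm{SL}_2(K_\RR)$, acting by $P\mapsto\gamma P\bar\gamma^T$. Hence
\[
\Psi'=g\,\gamma\Psi\bar\gamma^T\quad\text{for some }\gamma\in q_0^{-1/4}\,\mathrm{SL}_2(K_\RR).
\]
As a map of $\RR^4$, this $\gamma$ has determinant $1/q_0$.

Let $t=\min(1,|A_4/A_1|^{1/2})$ and let $\omega$ be the matrix of multiplication by $t\iota$ on $\RR^2$. For $v\in K_\RR^2$, write $\gamma v=(\alpha',\beta')$. Let $U_v$ be the real $2\times4$ matrix with columns $\alpha',\omega\alpha',\beta',\omega\beta'$, and put $G_v=U_vU_v^T$. This is the archimedean counterpart of $I_v$.

\begin{lemma}\label{l:real}
For $v\in K_\RR^2$ we have $|\Phi(v)|\det\cO\asymp X^{3/2}\sqrt{\det G_v}$. Consequently,
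\begin{equation}\label{eq:height}
h(v)\asymp X^{3/2}\,\frac{\sqrt{\det G_v}}{\det I_v}\qquad(0\ne v\in K^2).
\end{equation}
\end{lemma}

\begin{proof}
At $\y=\Phi(v)$ we have $z_1+z_2=g\alpha'\bar\alpha'$, $z_1-z_2=g\beta'\bar\beta'$ and $z_3+\iota z_4=g\bar\alpha'\beta'$. Up to sign, the $2\times2$ minors of $U_v$ are therefore $g^{-1}$ times
\[
t(z_1+z_2),\quad t(z_1-z_2),\quad tz_3,\quad tz_3,\quad z_4,\quad t^2z_4 .
\]
By the Cauchy--Binet formula, $g\sqrt{\det G_v}\asymp|(tz_1,tz_2,tz_3,z_4)|$. We claim that this is $\asymp A^{1/2}|\y|$. If $A=|A_4|$, the claim holds because $t\asymp(A/X)^{1/2}$. Otherwise $t=1$ and $z_1^2=z_2^2+z_3^2+z_4^2$, so both sides equal $|z_1|$. The first assertion now follows from $\det\cO\asymp A^{1/2}X^{3/2}/g$, and Lemma \ref{l:finite}(ii) gives the second.
\end{proof}

Let $\HH$ be the hyperbolic plane, realised as the set of positive definite symmetric $2\times2$ real matrices $E$ of determinant $1$. Each $E$ defines a Euclidean norm on $K_\RR^2$ by $\|v\|_E^2=\tr(E^{-1}G_v)$. For non-zero $v\in K^2$, put
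\[
r(v,E)=\frac{\|v\|_E^2}{2\sqrt{\det G_v}}\ge1 .
\]
This is the hyperbolic cosine of the distance from $E$ to $G_v/\sqrt{\det G_v}$. A disc of radius $\rho$ has area proportional to $\cosh\rho-1$. We may thus normalise the invariant measure on $\HH$ so that
\begin{equation}\label{eq:disc}
\vol\{E\in\HH: r(v,E)\le r\}=r-1\qquad(r\ge1).
\end{equation}
Call $E$ \emph{admissible} if $r(v,E)\le2$ for some non-zero $v\in K^2$.

\begin{lemma}\label{l:mink}
If $E$ is admissible and $J$ is an ideal, then some non-zero $v\in M_J$ has $\|v\|_E^2\ll\det J$.
\end{lemma}

\begin{proof}
Suppose that $r(v_0,E)\le2$. As quadratic forms, $E\asymp G_{v_0}/\sqrt{\det G_{v_0}}$. Also $\omega G_{v_0}\omega^T\le G_{v_0}$, since $\omega^2=\pm t^2$ and $t\le1$. Hence $\omega E\omega^T\ll E$, so $E^{-1/2}\omega E^{1/2}$ has bounded norm. It follows that
\[
\|v\|_E\ll|E^{-1/2}\alpha'|+|E^{-1/2}\beta'|
\]
for every $v$. As $v$ runs over $M_J$, the vectors $(E^{-1/2}\alpha',E^{-1/2}\beta')$ form a lattice of covolume at most $(\det J)^2$, by Lemma \ref{l:finite}(i) and the value of $\det\gamma$. Now apply Minkowski's theorem.
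\end{proof}

\subsection{Proof of Theorem \ref{t:fibre}}
Let $\xi\in K^\times$ act by
\[
(v,I,E)\mapsto\big(\xi v,\ \xi I,\ \xi E\xi^T/|\xi\bar\xi|\big),
\]
where in the last entry $\xi$ stands for its multiplication matrix. This preserves $h(v)$, $r(v,E)$ and the measure on $\HH$. The stabiliser of $I$ in $K^\times/\{\pm1\}$ embeds in $\mathrm{GL}(I)/\{\pm1\}\cong\mathrm{PGL}_2(\ZZ)$. It therefore acts on $\HH$ properly discontinuously, and freely outside a null set. So there is a measurable fundamental domain $\cF$ for the action of $K^\times/\{\pm1\}$ on the pairs $(I,E)$. For every invariant measurable $f\ge0$, unfolding gives
\begin{equation}\label{eq:unfold}
\sum_{[v]\in\PP^1(K)}\sum_I\int_\HH f(v,I,E)\dd E=\frac12\int_\cF\sum_{0\ne v\in K^2}f(v,I,E),
\end{equation}
where integration over $\cF$ includes the sum over $I$.

Let $f$ be the indicator function of the conditions $I_v=I$, $r(v,E)\le2$ and $h(v)\le Y$. By \eqref{eq:disc}, the left side of \eqref{eq:unfold} is $N_x(Y)$. On the right only admissible $E$ contribute, so we fix $(I,E)$ with $E$ admissible. If $I_v=I$, and $m$ is as in Lemma \ref{l:finite}(ii), then the other two conditions say that $v$ lies in
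\[
\cR_m=\big\{0\ne v\in K_\RR^2:\ \|v\|_E^4\le16\det G_v,\ |\Phi(v)|\le m\,n(I)Y\big\}.
\]
This set has bounded complexity, and its volume is proportional to $Y^2$. By Lemma \ref{l:real}, its points satisfy $\|v\|_E\ll R$, where $R^2=YX^{-3/2}\det I$.

We detect the condition $I_v=I$ by the sum $\sum_{I_v\subset J\subset I}\mu(J,I)$, where $\mu$ is the M\"obius function of the poset of ideals. For each $J\subset I$ we split $M_J$ into cosets of $n_0M_J$, on each of which $m$ is constant, and apply Lemma \ref{l:lattice}. This gives
\begin{equation}\label{eq:tile}
\sum_{v\ne0}f(v,I,E)=\sum_{J\subset I}\mu(J,I)\Big(c(I,J,E)Y^2+O\big((R^2/\lambda_J^2)^{2-\delta}\big)\Big).
\end{equation}
Here $\lambda_J$ is the first minimum of $M_J$ for $\|\cdot\|_E$, the number $c(I,J,E)$ is independent of $Y$ and $\delta$, and $c(I,J,E)Y^2\ll(R^2/\lambda_J^2)^2$.

We now charge each error term to a small zero. Let $v\in M_J$ have norm $\lambda_J$. Then $\sqrt{\det G_v}\le\lambda_J^2\ll\det J\le\det I_v$, by Lemma \ref{l:mink}. Hence \eqref{eq:height} gives $h(v)\le CX^{3/2}$ for a suitable constant $C$, and also
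\[
\frac{R^2}{\lambda_J^2}=\frac{YX^{-3/2}\det I}{2r(v,E)\sqrt{\det G_v}}\asymp\frac{Y}{h(v)\,r(v,E)\,[I:I_v]} .
\]
The sum of the absolute values of the error terms in \eqref{eq:tile} is therefore
\[
\ll\sum_{\substack{0\ne v\in K^2\\ h(v)\le CX^{3/2}}}\ \sum_{I_v\subset J\subset I}|\mu(J,I)|\Big(\frac{Y}{h(v)\,r(v,E)\,[I:I_v]}\Big)^{2-\delta}.
\]
We integrate over $\cF$ and use \eqref{eq:unfold} in the other direction. By \eqref{eq:disc} we have $\int_\HH r(v,E)^{\delta-2}\dd E\le2$. Thus the total error is
\begin{equation}\label{eq:error}
\ll\sum_{\substack{[v]\in\PP^1(K)\\ h(v)\le CX^{3/2}}}\Big(\frac Y{h(v)}\Big)^{2-\delta}\ \sum_{J\supset I_v}[J:I_v]^{\delta-2}\sum_{I\supset J}|\mu(J,I)|\,[I:J]^{\delta-2}.
\end{equation}

The double sum over $J$ and $I$ is an Euler product. If $p\nmid2\Delta$, then $\cO$ is maximal at $p$ and the local factor is
\[
\prod_{\mathfrak p\mid p}\frac{1+n(\mathfrak p)^{\delta-2}}{1-n(\mathfrak p)^{\delta-2}}=1+O(p^{-3/2}).
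\]
For $p\mid2\Delta$ we note that a lattice of rank $2$ has at most $2p^k$ superlattices of index $p^k$. Moreover, $\mu(J,I)$ vanishes unless $J$ is an intersection of maximal subideals of $I$ (see \cite[\S3.9]{Stanley}). When $[I:J]$ is a power of $p$, this forces $pI\subset J$. So $[I:J]$ is $1$, $p$ or $p^2$. There are at most $p+1$ ideals $I$ of the second kind, each with $\mu(J,I)=-1$, and the only one of the third kind is $p^{-1}J$, with $|\mu(J,I)|\le p$. The local factor is thus $1+O(p^{\delta-1})$.

After enlarging $C$, we see that \eqref{eq:error} is bounded as in Theorem \ref{t:fibre}. The case $\delta=0$ shows that the main terms in \eqref{eq:tile} are absolutely summable and integrable. They therefore contribute $c_xY^2$, with $c_x$ independent of $Y$ and $\delta$. Taking $\delta=\frac12$ and $Y\to\infty$ gives $c_x=\lim N_x(Y)/Y^2\ge0$. \qed

\section{Averaging the leading constants}\label{s:average}

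We turn to Proposition \ref{p:mean}. Put
\begin{gather*}
\sigma_\infty(\x)=\lim_{\rho\to0}\frac{\vol\{|\y|\le1:|Q_\x(\y)|\le\rho\}}{2\rho},\\
a_q(\x)=\frac1{q^4}\sum_{a\in(\ZZ/q\ZZ)^\times}\ \sum_{\y\bmod q}\e\Big(\frac{aQ_\x(\y)}q\Big).
\end{gather*}
The second quantity is multiplicative in $q$, and trivially $|a_q(\x)|\le q$. For $x\in\cS$, let $\chi_\x$ be the primitive quadratic character of $\QQ(\sqrt{\Delta(\x)})$, and let
\[
\mathfrak S(\x)=L(1,\chi_\x)\prod_p\Big(\Big(1-\frac{\chi_\x(p)}p\Big)\sum_{r\ge0}a_{p^r}(\x)\Big).
\]
For fixed $x\in\cS$ and a fixed smooth $f$ with compact support in $\RR^4\setminus\{\mathbf0\}$, Heath-Brown \cite[Thm.~6]{HB96} shows that
\[
\lim_{Y\to\infty}\frac1{Y^2}\sum_{\y\in\ZZ^4,\ Q_\x(\y)=0}f(\y/Y)=\mathfrak S(\x)\lim_{\rho\to0}\frac1{2\rho}\int_{|Q_\x(\y)|\le\rho}f(\y)\dd\y .
\]
We approximate the indicator function of $\frac12<|\y|\le1$ from above and below, sum dyadically, and apply M\"obius inversion. This gives
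\begin{equation}\label{eq:cx}
c_x=\frac{\sigma_\infty(\x)\mathfrak S(\x)}{2\zeta(2)} .
\end{equation}

\begin{lemma}\label{l:integral}
The function $\sigma_\infty$ is homogeneous of degree $-1$. For $|\x|,|\x'|\asymp1$ we have $\sigma_\infty(\x)\ll1$ and $\sigma_\infty(\x)-\sigma_\infty(\x')\ll|\x-\x'|^{1/5}$. Moreover, $\int_{|\x|\le1}\sigma_\infty(\x)\dd\x=2\tau_\infty$.
\end{lemma}

\begin{proof}
Let $F(t)=\int_{-1}^1\e(ty^2)\dd y\ll(1+|t|)^{-1/2}$. The image under $Q_\x$ of Lebesgue measure on $[-1,1]^4$ has Fourier transform $\prod_iF(tL_i(\x))$, which is $\ll(1+|t||\x|)^{-3/2}$ by \eqref{eq:L}. So it has a continuous density of size $O(1/|\x|)$, whose value at $0$ is
\[
\sigma_\infty(\x)=\int_\RR\prod_iF(tL_i(\x))\dd t .
\]
Truncating at $|t|=T$ gives $\sigma_\infty(\x)-\sigma_\infty(\x')\ll T^2|\x-\x'|+T^{-1/2}$, and we take $T=|\x-\x'|^{-2/5}$. For fixed $\y\ne\mathbf0$, the quantity $(2\rho)^{-1}\vol\{|\x|\le1:|\x\cdot\bQ(\y)|\le\rho\}$ is at most $2/|\bQ(\y)|$ and tends to this value as $\rho\to0$. The last assertion follows by Fubini's theorem and dominated convergence.
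\end{proof}

For primitive $\x$, the evaluation of Gauss sums and \eqref{eq:L} give
\begin{equation}\label{eq:gauss}
\begin{aligned}
a_{p^r}(\x)&\ll p^{-r}\max_i\gcd(p^r,L_i(\x))^{1/2}\le p^{-r/2},\\
a_{p^r}(\x)&=\Big(\frac{\Delta(\x)}p\Big)^r\Big(1-\frac1p\Big)p^{-r}\qquad\text{if $r\ge1$ and $p\nmid2\Delta(\x)$}.
\end{aligned}
\end{equation}
Let $\bar a_q$ be the mean of $a_q(\x)$ over the classes $\x\bmod q$ with $\gcd(\x,q)=1$.

\begin{lemma}\label{l:series}
We have $\sum_q|\bar a_q|q^{1/4}<\infty$ and $\sum_q\bar a_q=\zeta(2)^2\prod_p\tau_p$.
\end{lemma}

\begin{proof}
A proportion $O(p^{-k})$ of the classes have $p^k\mid L_i(\x)$, so \eqref{eq:gauss} gives $\bar a_{p^r}\ll p^{-r}$. Together with Hasse's bound for $z^2=\Delta(\x)$, it also gives $\bar a_p\ll p^{-3/2}$. As $\bar a_q$ is multiplicative, the first claim follows.

Next, $\sum_{k\le r}\bar a_{p^k}$ is $p^r$ times the probability that $p^r\mid\x\cdot\bQ(\y)$, for a random primitive $\x\in\ZZ_p^2$ and a random $\y\in\ZZ_p^4$. For fixed $\y$, this normalised probability is at most $|\bQ(\y)|_p^{-1}$, and it equals $(1+1/p)^{-1}|\bQ(\y)|_p^{-1}$ when $p^r\nmid\bQ(\y)$. By dominated convergence and homogeneity,
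\[
\sum_{k\ge0}\bar a_{p^k}=\Big(1+\frac1p\Big)^{-1}\int_{\ZZ_p^4}\frac{\dd\y}{|\bQ(\y)|_p}=\Big(1-\frac1{p^2}\Big)^{-2}\tau_p.\qedhere
\]
\end{proof}

To truncate $\mathfrak S(\x)$ we apply the large sieve to a high power of a character sum. This device goes back to Linnik and is standard in the study of $L(1,\chi)$.

\begin{lemma}\label{l:truncate}
Let $X\ge2$ and $U=X^{1/100}$. Then
\[
\sum_{x\in\cS,\ |\x|\le X}\Big|\mathfrak S(\x)-\sum_{q\le U}a_q(\x)\Big|\ll X^{2-1/16000+\ve}.
\]
\end{lemma}

\begin{proof}
Define the multiplicative function $b_m(\x)$ by $a_q(\x)=\sum_{mn=q}b_m(\x)\chi_\x(n)/n$. By \eqref{eq:gauss} we always have $b_{p^r}\ll p^{-r/2}$. If $p\nmid2\Delta(\x)$, then $|b_p|=p^{-2}$ and $b_{p^r}=0$ for $r\ge2$. Hence $\sum_m|b_m(\x)|m^{1/4}\ll X^\ve$, and
\[
\mathfrak S(\x)-\sum_{q\le U}a_q(\x)=\sum_mb_m(\x)\sum_{n>U/m}\frac{\chi_\x(n)}n .
\]
Since $\chi_\x$ has conductor $O(X^4)$, the inner sum is $O(\log X)$, and its part with $n>X^5$ is $O(1/X)$. Put $M=X^{1/4000}$. The terms with $m>M$ contribute $O(X^\ve M^{-1/4})$ for each $x$, which is acceptable. For the terms with $m\le M$, it is enough to prove that
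\begin{equation}\label{eq:sieve}
\sum_{x\in\cS,\ |\x|\le X}|S(\chi_\x)|\ll X^{2-1/3200+\ve},\quad\text{where } S(\chi)=\sum_{N<n\le N'}\frac{\chi(n)}n,
\end{equation}
for $X^{1/200}\le N\le X^5$ and $N'\le2N$.

The large sieve \cite[Thm.~7.13]{IK} states that $\sum_\chi|\sum_{n\le P}\alpha_n\chi(n)|^2\le(R^2+P)\sum|\alpha_n|^2$, where $\chi$ runs over the primitive characters of conductor at most $R$. Apply it to $S(\chi)^{1600}$ with $R\asymp X^4$. As $N^{1600}\ge X^8$, the divisor bound gives $\sum_\chi|S(\chi)|^{3200}\ll X^\ve$.

If $\chi_\x$ has a given conductor $f$, then by \eqref{eq:L} the square-free parts of $L_1(\x)$ and $L_2(\x)$ divide $f\cD$. So each character arises from $O(X^{1+\ve})$ points $x$. Hence $\sum_x|S(\chi_\x)|^{3200}\ll X^{1+\ve}$, and H\"older's inequality gives \eqref{eq:sieve}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:mean}]
Let $X\ge2$, and cut the region $X/2<|\x|\le X$ into $O(X^{1/2})$ squares with side of order $X^{3/4}$. By Lemma \ref{l:integral}, $\sigma_\infty$ varies by $O(X^{-1-1/20})$ on each square. By M\"obius inversion, the primitive vectors in a square have density $1/\zeta(2)$ and are equidistributed among the classes coprime to $q$, with an error $O(X\log X)$ for each class. Thus
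\[
\sum_{\substack{\x\text{ primitive}\\ X/2<|\x|\le X}}\sigma_\infty(\x)a_q(\x)=\frac{\bar a_q}{\zeta(2)}\,\tau_\infty X+O\big(qX^{19/20}+q^3X^{1/2}\log X\big).
\]
Summed over $q\le X^{1/100}$, the errors total $O(X^{97/100})$. The $O(X^\ve)$ vectors for which $\Delta(\x)$ is a square are negligible. Each $x$ has two representatives, so \eqref{eq:cx} and Lemmas \ref{l:series} and \ref{l:truncate} give
\[
\sum_{x\in\cS,\ X/2<|\x|\le X}c_x=\tfrac14\tau X+O(X^{1-\eta})
\]
for a small $\eta>0$. It remains to sum over dyadic ranges.
\end{proof}

\section{Upper bounds for lopsided lattices}\label{s:upper}

Fix $s\in(3,4)$. Let $T$ be large, and put
\[
\delta=\frac1{\log\log T},\qquad \Theta=\sup_{1\le D\le T}\frac1{D^2}\sum_{d\le D}\sum_{u\in Z_d}\kappa(u)^s .
\]
Clearly $\Theta$ is finite. To prove Theorem \ref{t:moment} we must show that $\Theta\ll(\log T)^{s/4}$. We first bound the errors on the fibres in terms of $\Theta$.

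\begin{lemma}\label{l:errors}
There are constants $c_0,C_0>0$ such that, for $1\le X\le c_0T^{1/2}$ and $Y>0$,
\[
\sum_{x\in\cS,\ |\x|\le X}\ \sup_{0<Y'\le Y}|N_x(Y')-c_xY'^2|\ll\delta^{-C_0}\,\Theta\,XY^2\Big(\frac{X^{3/2}}Y\Big)^\delta .
\]
\end{lemma}

\begin{proof}
We apply Theorem \ref{t:fibre}. The integer $\Delta(\x)$ has $O(\log T)$ prime factors, and $p^{\delta-1}\le3/\min(p,\log T)$. So the product over $p\mid\Delta(\x)$ is bounded by a fixed power of $\log\log T=1/\delta$.

Consider the points with $|\x|\sim X_0$ and $|\y|\sim Y_0$, where $X_0\le X$ and $Y_0\ll X_0^{3/2}$. By \eqref{eq:xd}, the number $d=d(\y)$ has order $D=Y_0^2/X_0\ll X_0^2$. Hence $d^{3/4}\ll Y_0$, and $d\le T$ if $c_0$ is small. The vector $\y$ lies in $\Lambda_u$ for some $u\in Z_d$. By Lemmas \ref{l:lattice} and \ref{l:Lambda}, this lattice contains
\[
\ll\frac{Y_0^4}{d^3}+\kappa(u)^s\Big(\frac{Y_0}{d^{3/4}}\Big)^s\ll\kappa(u)^s\,\frac{Y_0^4}{d^3}
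\]
such vectors. Summing over $d$ and $u$, we find $O(\Theta Y_0^4/D)=O(\Theta X_0Y_0^2)$ points. They contribute $O(\Theta X_0Y_0^\delta Y^{2-\delta})$ to the sums in Theorem \ref{t:fibre}. Summing over dyadic $Y_0$ and $X_0$ costs one more factor $1/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:moment}]
Let $1\le D\le T$ and $W\ge W_0:=(\log T)^{1/4}$. We estimate the number $P(D,W)$ of $u\in Z_d$ with $d\sim D$ and $\kappa(u)\ge W$. By Lemma \ref{l:Lambda}, we may assume that $W\ll D^{1/4}$.

For such a $u$, write a shortest non-zero vector of $\Lambda_u$ as $k\y$, with $k\in\NN$ and $\y$ primitive. By Lemma \ref{l:Lambda}, the vector $\gcd(d,k)\y$ also lies in $\Lambda_u$. So $k\mid d$, and $\y$ represents the reduction of $u$ modulo $d/k$. Thus $d(\y)=ed/k$ for some $e\in\NN$. By \eqref{eq:xd}, the corresponding point $(x,y)\in V(\QQ)$ has $|\x|\le X$ and $|\y|\le Y$, where
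\[
X\asymp\frac{D^{1/2}}{ekW^2},\qquad Y\asymp\frac{D^{3/4}}{kW}.
\]
Since $T$ is large, we have $X\le c_0T^{1/2}$, and $X\ge1$ forces $e\le T$. The triple $(y,k,e)$ determines $d$, and then Lemma \ref{l:local} leaves $O(kw(k))$ choices for $u$.

For given $k$ and $e$ we have $X^{3/2}/Y\ll e^{-3/2}$. By Proposition \ref{p:mean} and Lemma \ref{l:errors}, the number of points outside $\Omega$ is therefore
\[
\ll\frac{D^2}{ek^3W^4}\big(1+\delta^{-C_0}\Theta\,e^{-3\delta/2}\big).
\]
For given $k$, Lemma \ref{l:thin} gives $O(Y^{2+\ve})$ points in $\Omega$. Each has $O(D^\ve)$ possible values of $e$, because $e\mid d(\y)$. Summing over $e$ and $k$, and redefining $\ve$, we obtain
\[
P(D,W)\ll\frac{D^2}{W^4}\big(\log T+\delta^{-C_0-1}\Theta\big)+\frac{D^{3/2+\ve}}{W^2}.
\]

Multiply by $W^s$ and sum over dyadic $W$ with $W_0\le W\ll D^{1/4}$. The last term gives $O(D^{1+s/4+\ve})$, which is $O(D^2)$ for small $\ve$. By Lemma \ref{l:local}, the $u$ with $d\sim D$ and $\kappa(u)<W_0$ contribute $O(W_0^sD^2)$ to $\sum\kappa(u)^s$. Summing over dyadic $D$, we arrive at
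\[
\Theta\ll W_0^s+W_0^{s-4}\big(\log T+\delta^{-C_0-1}\Theta\big)
\ll(\log T)^{s/4}+\frac{(\log\log T)^{C_0+1}}{(\log T)^{1-s/4}}\,\Theta .
\]
For large $T$ the last term can be absorbed into the left side.
\end{proof}

\section{Asymptotics in the two ranges}\label{s:asymp}

\subsection{Proof of Proposition \ref{p:N1}}
We have
\[
N_1(B)=\sum_{x\in\cS,\ |\x|\le B^{1/4}}N_x\big(\sqrt{B/|\x|}\big).
\]
By Proposition \ref{p:mean} and partial summation, the main terms $Bc_x/|\x|$ sum to $\frac18\tau B\log B+O(B)$. Apply Lemma \ref{l:errors} and Theorem \ref{t:moment} with $T=B$ and $Y=\sqrt{B/X}$. The error from the range $|\x|\sim X$ is
\[
\ll\delta^{-C_0}(\log B)^{s/4}B\,(X^2/B^{1/2})^\delta .
\]
Its sum over dyadic $X\le B^{1/4}$ is $O(B(\log B)^{s/4}(\log\log B)^{C_0+1})$. We conclude by taking $s$ close to $3$. \qed

\subsection{Proof of Proposition \ref{p:N2}}
In this range $|\y|\le B^{3/8}$, so by Lemma \ref{l:thin} we may include the points of $\Omega$ at a cost of $O(B)$. By \eqref{eq:xd},
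\[
N_2(B)=\frac12\sum_{d}\#\{\y\in\cR_d\cap\ZZ^4\text{ primitive}:\ d(\y)=d\}+O(B),
\]
where now
\[
\cR_d=\{\y\in\RR^4:\ |\y|^2|\bQ(\y)|\le dB,\ |\bQ(\y)|>dB^{1/4}\}.
\]
The points of $\cR_d$ have $|\y|\ll(dB)^{1/4}$, so $\cR_d$ is empty unless $d\le D_0$, for some $D_0\asymp B^{1/2}$. By \eqref{eq:polar} below,
\begin{equation}\label{eq:vol}
\vol\cR_d=\tfrac12\tau_\infty dB+O(d^2B^{1/2}).
\end{equation}

By M\"obius inversion and Lemma \ref{l:Lambda}, the term of index $d$ equals
\[
\sum_{e,k\ge1}\mu(e)\mu(k)\sum_{u\in Z_{de}}\#\big(\cR_d\cap\Lambda_u\cap k\ZZ^4\big).
\]
We apply Lemma \ref{l:lattice}, with exponent $3$, to every term. The main terms sum to $\nu(d)\vol\cR_d$, where
\[
\nu(d)=\sum_{e,k\ge1}\mu(e)\mu(k)\,\frac{\#Z_{de}\gcd(de,k)^3}{(de)^3k^4}=\prod_p\nu_p(v_p(d)).
\]
Here the series converges absolutely by Lemma \ref{l:local}, and its Euler factors are identified by the same inversion in $\ZZ_p^4$.

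In the error terms we put $n=de$ and $l=\gcd(n,k)$. By Lemmas \ref{l:local} and \ref{l:Lambda}, they total
\[
\ll B^{3/4}\sum_{n\ge1}\Big(\sum_{d\mid n,\ d\le D_0}d^{3/4}\Big)\sum_{l\mid n}\frac{lw(l)}{l^3}\sum_{u\in Z_{n/l}}\lambda(u)^{-3}.
\]
The sum over $d$ is at most $f(n):=w(n)n^{1/8}\min(n,D_0)^{5/8}$, and $f(n)\le w(l)l^{3/4}f(n/l)$. Since $\sum_lw(l)^2l^{-5/4}$ converges, the total is
\begin{equation}\label{eq:N2error}
\ll B^{3/4}\sum_{n\ge1}\frac{f(n)}{n^{9/4}}\sum_{u\in Z_n}\kappa(u)^3 .
\end{equation}
H\"older's inequality, Lemma \ref{l:local} and Theorem \ref{t:moment} give
\[
\sum_{n\sim N}w(n)\sum_{u\in Z_n}\kappa(u)^3\le\Big(\sum_{n\sim N}w(n)^7\#Z_n\Big)^{\frac17}\Big(\sum_{n\sim N}\sum_{u\in Z_n}\kappa(u)^{\frac72}\Big)^{\frac67}\ll N^2(\log2N)^{\frac34}.
\]
Summing over powers of two $N$, we find that \eqref{eq:N2error} is
\[
\ll B^{3/4}\sum_NN^{-1/8}\min(N,D_0)^{5/8}(\log2N)^{3/4}\ll B(\log B)^{3/4}.
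\]

It remains to sum the main terms. We have $d^2\nu(d)=\sum_{m\mid d}\psi(m)$, where $\psi(m)=\prod_p\psi_p(v_p(m))$, with $\psi_p(0)=\nu_p(0)$ and
\[
\psi_p(r)=p^{2r}\nu_p(r)-p^{2r-2}\nu_p(r-1)\ll p^{-1/2}\qquad(r\ge1),
\]
by \eqref{eq:nu}. Thus $\sum_m|\psi(m)|m^{-3/4}$ converges, and
\[
\sum_m\frac{\psi(m)}m=\prod_p\Big(\Big(1-\frac1p\Big)\sum_{r\ge0}p^r\nu_p(r)\Big)=\prod_p\tau_p .
\]
It follows that $\sum_{d\le D}d^2\nu(d)=D\prod_p\tau_p+O(D^{3/4})$. By \eqref{eq:vol} and partial summation,
\[
\frac12\sum_{d\le D_0}\nu(d)\vol\cR_d=\tfrac14\tau B\log D_0+O(B)=\tfrac18\tau B\log B+O(B),
\]
as required. \qed

\section{Comparison with Peyre's constant}\label{s:peyre}

The variety $V$ is rational, and its geometric Picard group has a basis given by the two hyperplane classes $H_1,H_2$. So Peyre's constant \cite{Peyre} is
\[
c_V=\alpha(V)\,\omega_\infty\prod_p\Big(1-\frac1p\Big)^2\omega_p ,
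\]
where $\omega_v$ is the Tamagawa volume of $V(\QQ_v)$. We have $-K_V=H_1+2H_2$. The fibre class $H_1$ and the exceptional class $2H_2-H_1$ are effective and not big, so they span the effective cone. Integrating over the dual cone gives
\[
\alpha(V)=\int_{0\le t_1\le2t_2}\exp(-t_1-2t_2)\dd t_1\dd t_2=\frac14 .
\]

In the chart $\x=(1,x_2)$, $\y=(1,\bt)$, the equation \eqref{eq:V} reads $Q_1(\y)+x_2Q_2(\y)=0$. The Tamagawa measure is the Leray measure $\mathrm d\bt/|Q_2(\y)|_v$ divided by $|\x|_v|\y|_v^2$. Since $|\x|_v|Q_2(\y)|_v=|\bQ(\y)|_v$, we obtain
\[
\omega_v=\int_{\QQ_v^3}\frac{\dd\bt}{|(1,\bt)|_v^2\,|\bQ(1,\bt)|_v}.
\]
The substitution $\y=\rho\,(1,\bt)$, with $\mathrm d\y=|\rho|_v^3\dd\rho\dd\bt$, shows that
\begin{equation}\label{eq:polar}
\tau_p=\Big(1-\frac1p\Big)^2\omega_p,\qquad \tau_\infty=\omega_\infty=2\vol\{\y\in\RR^4:|\y|^2|\bQ(\y)|\le1\}.
\end{equation}
Hence $c_V=\frac14\tau$, and Theorem \ref{t:main} follows from Propositions \ref{p:N1} and \ref{p:N2}.

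\begin{thebibliography}{99}

\bibitem{BW} F. Barroero and M. Widmer, Counting lattice points and o-minimal structures. {\em Int. Math. Res. Not.} (2014), 4932--4957.

\bibitem{BBH} D. Bonolis, T. Browning and Z. Huang, Density of rational points on some quadric bundle threefolds. {\em Math. Ann.} {\bf 390} (2024), 4123--4207. (arXiv:2204.09322)

\bibitem{Br} T.D. Browning, Density of integer solutions to diagonal quadratic forms. {\em Monatsh. Math.} {\bf 152} (2007), 13--38.

\bibitem{DA} T.D. Browning and D.R. Heath-Brown, Counting rational points on quadric surfaces. {\em Discrete Analysis} 2018:15, 29 pp.

\bibitem{duke} T.D. Browning and D.R. Heath-Brown, Density of rational points on a quadric bundle in $\PP^3\times\PP^3$. {\em Duke Math. J.} {\bf 169} (2020), 3099--3165.

\bibitem{BV} T. Browning and M. Verzobio, Towards linear growth for biprojective hypersurfaces of small dimension. {\em Preprint}, 2026. (arXiv:2610.13163)

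\bibitem{Cassels} J.W.S. Cassels, Bounds for the least solutions of homogeneous quadratic equations. {\em Proc. Cambridge Philos. Soc.} {\bf 51} (1955), 262--264.

\bibitem{Dav} H. Davenport, On a principle of Lipschitz. {\em J. London Math. Soc.} {\bf 26} (1951), 179--183; corrigendum, {\bf 39} (1964), 580.

\bibitem{Els} A.-S. Elsenhans, Rational points on some Fano quadratic bundles. {\em Exp. Math.} {\bf 20} (2011), 373--379.

\bibitem{FMT} J. Franke, Y.I. Manin and Y. Tschinkel, Rational points of bounded height on Fano varieties. {\em Invent. Math.} {\bf 95} (1989), 421--435.

\bibitem{HB96} D.R. Heath-Brown, A new form of the circle method, and its application to quadratic forms. {\em J. reine angew. Math.} {\bf 481} (1996), 149--206.

\bibitem{HBconic} D.R. Heath-Brown, The distribution of rational points on conics. {\em Acta Arith.} {\bf 209} (2023).

\bibitem{HBL} D.R. Heath-Brown and D. Loughran, Manin's conjecture for quintic del Pezzo surfaces with a conic bundle structure. {\em Preprint}, 2025. (arXiv:2506.02829)

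\bibitem{IK} H. Iwaniec and E. Kowalski, {\em Analytic number theory}. Amer. Math. Soc. Colloq. Publ. {\bf 53}, 2004.

\bibitem{Peyre} E. Peyre, Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano. {\em Duke Math. J.} {\bf 79} (1995), 101--218.

\bibitem{Sch} S.H. Schanuel, Heights in number fields. {\em Bull. Soc. Math. France} {\bf 107} (1979), 433--449.

\bibitem{Schmidt} W.M. Schmidt, Northcott's theorem on heights II. The quadratic case. {\em Acta Arith.} {\bf 70} (1995), 343--375.

\bibitem{Stanley} R.P. Stanley, {\em Enumerative combinatorics}, Vol.~1. 2nd ed., Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
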